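# Equilibria and Reward Functions for ω-Automatic Preference Relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which ω-automatic preference relations guarantee a Nash equilibrium (NE) in every multi-player turn-based game on a finite graph. This holds exactly when each relation has an optimal play in every one-player game, and finite-memory strategies then suffice. The relations need not be total or transitive. For total preorders, we prove that there is a single obstruction, namely a player who gains by postponing a move but loses by postponing it forever. Deciding whether NEs are guaranteed is NL-complete for total preorders, and undecidable for strict partial orders. Finally, we prove that every ω-automatic total preorder is the lexicographic product of finitely many real-valued Borel reward functions, and that one can decide whether a single reward function suffices.

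## 1 Introduction

*Non-zero-sum games on graphs* model systems whose components pursue their own goals, and *Nash equilibria* (NEs) describe the stable behaviors of such systems [16]. Before verifying or synthesizing a system under the assumption that an NE is played, one needs to know that an NE exists. Existence has mostly been established for one class of reward functions at a time.

Bruyère, Grandmont, and Raskin [8] replaced reward functions by *ω-automatic preference relations*, in which a parity automaton reads two plays and tells whether the second is better. They exhibited a one-player game without NE, and proved that NEs always exist when the preferences are ω-recognizable preorders. Such preorders have finitely many equivalence classes, so this theorem covers neither min-cost reachability nor discounted sums.

Two basic questions about the model remain. Which ω-automatic preferences guarantee an NE? And how much more general than reward functions are they? We answer the first question for all ω-automatic relations, and the second for total preorders.

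**Contributions.** Our main result is a *one-to-many-player lift* (Theorem 3). If each of several ω-automatic relations has an optimal play in every one-player game, then every multi-player game with these relations has an NE composed of finite-memory strategies. The converse is immediate. No order axiom is needed, and the players may have preferences of unrelated kinds.

We then study the one-player condition. For total preorders, we show that the counterexample of [8] is the *only obstruction*, up to replacing letters by words (Theorem 4). Hence the existence of NEs in all games can be tested in nondeterministic logarithmic space on the automata. For strict partial orders, the same question is undecidable (Theorem 5).

Finally, we prove a *representation theorem*: every ω-automatic total preorder is a finite lexicographic product of Borel reward functions (Theorem 6). It allows us to extend the existence of NEs to infinite, finitely branching arenas (Corollary 7). Along the way, we show that every ω-automatic linear order has an injective presentation (Proposition 12).

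**Related work.** The closest work is that of Bruyère, Filiot, Grandmont, and Raskin [6]. They describe the NE outcomes of a given game as an intersection of ω-regular sets, and deduce that NE existence in a given game is PSPACE-complete. We use their description (Lemmas 8 and 9). Our question quantifies over all arenas, and the new step is to make these sets the objectives of auxiliary zero-sum games.

Sufficient conditions for NEs over large classes of preferences appear in [5, 16, 21, 22]. Following an idea of Mertens and Neyman [24], they combine optimal strategies of two-player games with punishments. Lifts from one player to two *antagonistic* players are known for memoryless strategies [14] and for arena-independent finite memory [4]. For arbitrary preferences and unrestricted finite memory, such a lift fails [4].

Debreu [13] studied which total preorders have a real-valued representation. Every Borel linear order embeds in a lexicographic power $2^\alpha$ with $\alpha$ countable [17]. Theorem 6 shows that finitely many real coordinates suffice in the ω-automatic case. An ω-automatic equivalence of countable index has an ω-regular set of representatives [19], but some ω-automatic structures have no injective presentation [18]. Uncountable ω-automatic orders are studied in [1, 20]. Our Lemma 11 borrows from [19] the idea of alternating between two words along a Ramsey factorization. The shape of our obstruction, and its detection through cycles of the automaton, are inspired by the patterns of [3].

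## 2 Preliminaries

In this section, we fix the notation and state the classical results that we use.

**Automatic Relations.** Let $C$ be a finite alphabet. For $x\in C^\omega$, we write $x[m,n)$ for the factor of $x$ at positions $m,\dots,n-1$. Two words are *ultimately equal* if they agree from some position on. The space $C^\omega$ carries the product topology and is compact.

A relation ${\prec}\subseteq C^\omega\times C^\omega$ is *ω-automatic* if a complete deterministic parity automaton (DPA) over $C\times C$ accepts it. A run is accepting when the largest priority that it visits infinitely often is even. A function is ω-automatic if its graph is. We use the following facts.

- **(F1)** The ω-automatic relations are, effectively, those definable in monadic second-order logic over $(\mathbb N,<)$ [9, 15].
- **(F2)** Alternating parity word automata accept only ω-regular languages [25].
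- **(F3)** In a two-player zero-sum game on a finite graph with an ω-regular objective, one of the players has a finite-memory winning strategy [10].
- **(F4)** From an ω-automatic relation $R$, one can compute an ω-automatic function that has the same domain as $R$ and whose graph is included in $R$ [26, 11].

**Orders.** A word $x\in L$ is *maximal in* $L$ if there is no $y\in L$ with $x\prec y$. A *strict partial order* is an irreflexive and transitive relation. It is a *strict weak order* if it is also *¬-transitive*: whenever $x\prec z$, every $y$ satisfies $x\prec y$ or $y\prec z$.

For a strict weak order, we write $x\precsim y$ if $y\not\prec x$, and $x\sim y$ if $x\precsim y\precsim x$. Then $\precsim$ is a total preorder, and every total preorder arises in this way. A DPA for either of $\prec$ and $\precsim$ gives one of the same size for the other. A *class* is an equivalence class of $\sim$.

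**Games with Preference Relations.** An *arena* is a directed graph $(V,E)$ without dead ends, whose vertices are divided into possibly empty sets $V_1,\dots,V_n$, one for each player. Arenas are finite unless stated otherwise. A *game with preferences* $\prec_1,\dots,\prec_n$, where $\prec_i$ is an ω-automatic relation over $C_i$, consists of an arena, an initial vertex $v_0$, and a coloring $c_i:V\to C_i$ for each player $i$.

A *play* is an infinite path from $v_0$, and a *history* is a nonempty prefix of a play. For plays $\pi,\pi'$, we write $\pi\prec_i\pi'$ if $c_i(\pi)\prec_i c_i(\pi')$, and say that player $i$ *prefers* $\pi'$. This is the model of [8]. The colorings only serve to use one relation on different arenas.

A *strategy* of player $i$ selects a successor after each history ending in $V_i$. It is *finite-memory* if a Mealy machine computes it. The other players form the *coalition* $-i$, which we treat as a single player. A strategy profile determines a play, its *outcome*. A profile with outcome $\rho$ is an *NE* if no player $i$ has a strategy that yields, against the strategies of the others, a play $\pi$ with $\rho\prec_i\pi$.

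## 3 Problems about Preference Relations

In this section, we state the problems that we study and our main results.

**Studied Problems.** A tuple $(\prec_1,\dots,\prec_n)$ *guarantees NEs* if every game with these preferences has an NE. A relation $\prec$ *admits optima* if every one-player game with preference $\prec$ has a play that is maximal among all plays.

A *delay pattern* for $\prec$ consists of nonempty finite words $z,w,v,u$ with $|w|=|v|=|u|$ such that
$$zw^\omega\ \prec\ zvu^\omega\ \prec\ zwvu^\omega\ \prec\ zw^2vu^\omega\ \prec\ \cdots$$

**Example 1.** A relation with a delay pattern does not admit optima. Take four disjoint paths colored by $z$, $w$, $v$, and $u$, and start at the beginning of $z$. Connect the ends of $z$ and $w$ to the beginnings of both $w$ and $v$. Connect the ends of $v$ and $u$ to the beginning of $u$. The plays are colored by the words displayed above, and none of them is maximal. The game without NE in [8] is the case $z=w=v_0$ and $v=u=v_1$. ⌟

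**Example 2.** Let $C=\{0,1\}^2$. Let $D(x)$ be the discounted sum of the first components of $x$, with factor $1/2$. Let $B(x)=1$ if the second component is infinitely often $1$, and $B(x)=0$ otherwise. Comparing such discounted sums is ω-automatic [2], and so are both lexicographic combinations of $D$ and $B$.

The order given by $(D,B)$ admits optima, because $D$ is continuous and $B$ takes two values. The order given by $(B,D)$ has the delay pattern $z=w=(1,0)$, $v=u=(0,1)$. ⌟

**Problems.**

- The *NE guarantee problem* asks, given DPAs for $\prec_1,\dots,\prec_n$, whether this tuple guarantees NEs.
- The *reward problem* asks, given a DPA for a strict weak order $\prec$, whether there is a function $r:C^\omega\to\mathbb R$ such that $x\prec y\Leftrightarrow r(x)<r(y)$.

**Main Results.** The first theorem makes no assumption on the relations besides ω-automaticity.

**Theorem 3.** *For ω-automatic relations $\prec_1,\dots,\prec_n$, the following statements are equivalent:*

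1. *the tuple $(\prec_1,\dots,\prec_n)$ guarantees NEs;*
2. *every game with these preferences has an NE composed of finite-memory strategies;*
3. *each $\prec_i$ admits optima.*

**Theorem 4.** *For an ω-automatic strict weak order $\prec$, the following statements are equivalent:*

1. *$\prec$ admits optima;*
2. *$\prec$ has no delay pattern;*
3. *every nonempty closed subset of $C^\omega$ has a maximal element.*

**Theorem 5.** *The NE guarantee problem is NL-complete for strict weak orders. It is $\Pi^0_1$-complete, hence undecidable, for strict partial orders and for arbitrary ω-automatic relations.*

**Theorem 6.** *For every ω-automatic strict weak order $\prec$, there are finitely many Borel functions $r_1,\dots,r_k:C^\omega\to\mathbb R$ such that*
$$x\prec y\iff (r_1(x),\dots,r_k(x))<_{\rm lex}(r_1(y),\dots,r_k(y)).$$
*Moreover, the reward problem is decidable.*

**Corollary 7.** *If $\prec_1,\dots,\prec_n$ are ω-automatic strict weak orders without delay patterns, then every game with these preferences on a finitely branching, possibly infinite, arena has an NE.*

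Theorems 3 to 6 are proved in Sections 4 to 7 respectively. Corollary 7 is proved at the end of Section 7.

## 4 From One Player to Many Players

This section is devoted to Theorem 3. We fix a game.

Let $S_i$ be the set of pairs of plays $(\rho,\pi)$ such that

- $\rho\not\prec_i\pi$, and
- either $\pi=\rho$, or the longest common prefix of $\rho$ and $\pi$ ends in $V_i$.

This relation is ω-automatic by (F1). A strategy $\tau$ of the coalition $-i$ *supports* $\rho$ if $(\rho,\pi)\in S_i$ for every play $\pi$ consistent with $\tau$. Equivalently, $\rho$ is consistent with $\tau$ and is maximal for $\prec_i$ among the plays consistent with $\tau$. In that case we also call $\rho$ a *best response* of player $i$ to $\tau$. We set
$$N_i=\{\rho\mid \text{some strategy of the coalition } {-i} \text{ supports }\rho\}.$$

The next two lemmas are due to [6], in a slightly different formulation. We prove them for completeness.

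**Lemma 8.** *Every play $\rho\in N_1\cap\dots\cap N_n$ is the outcome of an NE. If $\rho$ is ultimately periodic, this NE can be composed of finite-memory strategies.*

*Proof.* Let $\tau^i$ be a strategy of the coalition $-i$ that supports $\rho$. We define a profile as follows. All players follow $\rho$ as long as the history is a prefix of $\rho$. If the history first leaves $\rho$ from a vertex of $V_i$, the players other than $i$ follow $\tau^i$ from then on, and player $i$ uses a fixed memoryless strategy.

Suppose that player $i$ alone changes strategy. The resulting play $\pi$ either equals $\rho$ or leaves it from $V_i$. Since $\rho$ is consistent with $\tau^i$, so is $\pi$. Hence $\rho\not\prec_i\pi$, and the profile is an NE.

If $\rho$ is ultimately periodic, the objective $\{\pi\mid(\rho,\pi)\in S_i\}$ is ω-regular. By (F3), we can take each $\tau^i$ finite-memory. The profile then only stores a position in a lasso for $\rho$, the first deviator, and the memory states of the $\tau^i$. ∎

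**Lemma 9.** *Each set $N_i$ is ω-regular.*

*Proof.* Take a DPA for $S_i$ with states $Q$, initial state $q_0$, and transition function $\delta$. We define an alternating parity automaton with states $V\times Q$ and initial state $(v_0,q_0)$, where $(u,q)$ has the priority of $q$. On reading a letter $v$ in state $(u,q)$, it moves to $(u',\delta(q,(v,u)))$ for a successor $u'$ of $u$. This successor is chosen universally if $u\in V_i$, and existentially otherwise.

When the input is a play $\rho$, the acceptance game builds a play $\pi$, with the existential player in the role of the coalition. This player wins if and only if $(\rho,\pi)\in S_i$. Thus $N_i$ is the set of plays accepted by the automaton, and we conclude by (F2). ∎

It remains to show that the sets $N_i$ intersect. Although $N_i$ is defined by what the coalition can do, we show that player $i$ can enforce it alone.

**Proposition 10.** *Suppose that each player $i$ has a best response to every finite-memory strategy of the coalition $-i$. Then the game has an NE composed of finite-memory strategies.*

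*Proof.* Fix $i$, and consider the zero-sum game on the same arena in which player $i$ has objective $N_i$ against the coalition $-i$. By Lemma 9 and (F3), one side has a finite-memory winning strategy.

Suppose that the coalition has such a strategy $\tau$. By hypothesis, player $i$ has a best response $\rho$ to $\tau$. As $\rho$ is consistent with the winning strategy $\tau$, we have $\rho\notin N_i$. But $\tau$ itself supports $\rho$, so $\rho\in N_i$. This is a contradiction.

Hence each player $i$ has a finite-memory strategy $\sigma_i$ all of whose consistent plays are in $N_i$. The outcome of $(\sigma_1,\dots,\sigma_n)$ is ultimately periodic and belongs to every $N_i$. Lemma 8 gives the required NE. ∎

*Proof of Theorem 3.* Clearly (2) implies (1). To see that (1) implies (3), view a one-player game with preference $\prec_i$ as an $n$-player game where player $i$ owns every vertex and the other colorings are arbitrary. The outcome of an NE is then maximal for $\prec_i$.

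Assume (3), and let $\tau$ be a finite-memory strategy of the coalition $-i$ in some game. Take the product of the arena with a Mealy machine for $\tau$, and keep only the prescribed edge at each vertex of the coalition. This is a finite one-player arena, colored through $c_i$, whose plays correspond to the plays consistent with $\tau$. It has a maximal play, which gives a best response to $\tau$. Proposition 10 now yields (2). ∎

Theorem 3 applies to every ω-automatic relation without an infinite sequence $x_0\prec x_1\prec\cdots$. This includes the strict parts of ω-recognizable preorders, so we recover the existence theorem of [8]. It also includes all lexicographic and Pareto combinations of finitely many ω-regular and min-cost-reachability objectives. Pareto combinations of ω-automatic discounted sums admit optima as well, as one sees by maximizing their sum. Players of all these kinds can be mixed in one game.

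## 5 Strict Weak Orders

In this section, we fix an ω-automatic strict weak order $\prec$, accepted by a DPA $\mathcal A$. We first prove a lemma on long chains, and then derive Theorem 4.

**Types.** Let $u,v$ be nonempty words of equal length. Their *type* $\varphi(u,v)$ records, for each state $q$, the state reached and the largest priority seen when $\mathcal A$ reads $(u,v)$ from $q$. It records the same data for $(v,u)$. The types form a finite semigroup $T$, with $\varphi(uu',vv')=\varphi(u,v)\varphi(u',v')$. The type $e=\varphi(u,v)$ determines $\varphi(v,u)$, which we denote by $\bar e$. For infinite words, we abbreviate $\varphi(x[m,n),y[m,n))$ to $\varphi_{m,n}(x,y)$.

A pair $(x,y)$ *realizes* a sequence of types if it can be cut into consecutive factors having these types. If $(x,y)$ and $(x',y')$ realize a common sequence, then they *compare in the same way*: $x\prec y\Leftrightarrow x'\prec y'$ and $y\prec x\Leftrightarrow y'\prec x'$.

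By Ramsey's theorem, we can compute an integer $K$ such that every coloring of the pairs of a $K$-element set with $|T|^6$ colors has a homogeneous subset of size four.

**Prefixes Dominate Tails.** The next lemma finds, in any long chain, four words whose order is unchanged when their tails are exchanged.

**Lemma 11.** *Let $x_1\prec\dots\prec x_K$, let $y\in C^\omega$, and let $H\subseteq\mathbb N$ be infinite. There are words $a_1\prec a_2\prec a_3\prec a_4$ among the $x_i$, and a positive $n\in H$, such that, with the notation*
$$\langle\alpha,\beta\rangle=a_\alpha[0,n)\,a_\beta[n,\infty),$$

1. *$\langle\alpha,\beta\rangle\prec\langle\alpha',\beta'\rangle$ for all $\alpha<\alpha'$ and all $\beta,\beta'$;*
2. *the four types $\varphi_{0,n}(a_\alpha,y)$ are equal.*

*Proof.* Color each pair $m<m'$ of positive elements of $H$ by the list of all types $\varphi_{0,m}(x_i,x_j)$ and $\varphi_{m,m'}(x_i,x_j)$, for $1\le i,j\le K$. Let $n_0<n_1<\cdots$ form an infinite homogeneous set, and put $n=n_0$. Next, color each pair of indices $i<j$ by the six types
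$$\varphi_{0,n}(x_i,x_j),\quad \varphi_{n,n_1}(x_i,x_j),\quad \varphi_{n,n_1}(x_i,x_i),\quad \varphi_{n,n_1}(x_j,x_j),\quad \varphi_{0,n}(x_i,y),\quad \varphi_{0,n}(x_j,y).$$
A homogeneous set of four indices gives words $a_1\prec\dots\prec a_4$ that satisfy (2). It also gives types $s,e,f$ with the following properties:

- for $\alpha<\beta$, the pair $(a_\alpha,a_\beta)$ has type $s$ on $[0,n)$ and type $e$ on every $[n_\ell,n_{\ell+1})$;
- each pair $(a_\alpha,a_\alpha)$ has type $f$ on every $[n_\ell,n_{\ell+1})$.

We have $se=s$, since the types on $[0,n_0)$ and on $[0,n_1)$ coincide.

Let $t$ be the word that agrees with $a_2$ on $[0,n)$, and on $[n_\ell,n_{\ell+1})$ with $a_1$ for even $\ell$ and with $a_4$ for odd $\ell$. For $\beta\in\{2,3\}$,
$$(\langle1,\beta\rangle,t)\ \text{ realizes }\ s,\bar e,e,\bar e,e,\dots\qquad\text{and}\qquad (t,\langle3,\beta\rangle)\ \text{ realizes }\ s,e,\bar e,e,\bar e,\dots$$
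As $se=s$, merging the first two factors turns the second sequence into the first. Therefore the four statements
$$\langle1,2\rangle\prec t,\qquad \langle1,3\rangle\prec t,\qquad t\prec\langle3,2\rangle,\qquad t\prec\langle3,3\rangle$$
are all true or all false.

The pairs $(\langle1,2\rangle,\langle3,3\rangle)$ and $(a_1,a_2)$ both realize $s,e,e,\dots$, so $\langle1,2\rangle\prec\langle3,3\rangle$. By ¬-transitivity, the first or the last of the four statements is true. Hence all four are true. By transitivity, $\langle1,\beta\rangle\prec\langle3,\beta'\rangle$ for all $\beta,\beta'\in\{2,3\}$.

Among these last pairs, we find realizations of each of the three sequences
$$s,e,e,\dots\qquad s,f,f,\dots\qquad s,\bar e,\bar e,\dots$$
Every pair $(\langle\alpha,\beta\rangle,\langle\alpha',\beta'\rangle)$ with $\alpha<\alpha'$ realizes one of these sequences, which proves (1). ∎

*Proof of Theorem 4.* Example 1 shows that (1) implies (2). The colorings of the plays of a finite arena form a nonempty closed set, so (3) implies (1). It remains to extract a delay pattern from a nonempty closed set $L$ without maximal element.

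*A chain lying above its limit.* For $x\in L$, let $F_x$ be the closure of $\{x'\in L\mid x\prec x'\}$. These sets are nonempty closed subsets of $L$. They are totally ordered by inclusion, since $\precsim$ is total. By compactness, some $y\in L$ belongs to all of them. We can therefore choose, one after the other, words of $L$
$$y\prec x_0\prec x_1\prec\cdots\qquad\text{with}\qquad x_m[0,m)=y[0,m).$$

*Making the chain homogeneous.* By Ramsey's theorem for triples, there is an infinite set $H=\{h_0<h_1<\cdots\}$ such that the following types do not depend on the choice of $j<m<n$ in $H$:
$$\begin{aligned}
p&=\varphi_{0,m}(y,y), & a&=\varphi_{m,n}(y,y), & b&=\varphi_{m,n}(x_m,y),\\
c&=\varphi_{m,n}(x_j,y), & d&=\varphi_{m,n}(x_j,x_m), & f&=\varphi_{m,n}(x_j,x_j).
\end{aligned}$$
Merging adjacent intervals gives
$$pa=p,\qquad cc=c,\qquad ff=f.\tag{A}$$

Apply Lemma 11 to the chain $x_{h_1}\prec\dots\prec x_{h_K}$ and the set $\{h\in H\mid h>h_K\}$. Write $a_1=x_i$ and $a_2=x_j$, so that $h_1\le i<j<n$ all belong to $H$. The inequality $\langle1,1\rangle\prec\langle2,1\rangle$ reads
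$$x_i\ \prec\ x_j[0,n)\,x_i[n,\infty).\tag{B}$$
Cut this pair at $i$, $j$, $n$, and the later elements of $H$. Both words agree with $y$ on $[0,i)$, and the second agrees with $y$ on $[i,j)$. Hence the pair in (B) realizes $p,b,d,f,f,\dots$

*The pattern.* Put
$$z=y[0,h_1),\qquad w=y[h_1,h_2),\qquad v=x_{h_1}[h_1,h_2),\qquad u=x_{h_0}[h_1,h_2).$$
The pairs $(z,z)$, $(w,w)$, $(v,w)$, $(u,w)$, $(u,v)$, $(u,u)$ have the types $p,a,b,c,d,f$ respectively.

For $k\ge0$, the pair $(zw^kvu^\omega,\ zw^{k+1}vu^\omega)$ realizes $pa^k,b,d,f,f,\dots$ By (A) and (B), we get $zw^kvu^\omega\prec zw^{k+1}vu^\omega$. Finally, the pairs $(zvu^\omega,zw^\omega)$ and $(x_{h_1},y)$ both realize $p,b,c,c,\dots$ Since $y\prec x_{h_1}$, we get $zw^\omega\prec zvu^\omega$. Thus $z,w,v,u$ is a delay pattern. ∎

When two players have the preferences $\prec$ and $\succ$ and use the same coloring, an NE is a pair of optimal strategies. Theorems 3 and 4 thus settle the zero-sum case too. Both players have optimal strategies in all such games if and only if neither $\prec$ nor $\succ$ has a delay pattern, and finite memory then suffices.

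## 6 NE Guarantee Problem

In this section, we prove Theorem 5. By Theorem 3, the problem amounts to deciding whether each given relation admits optima.

*Proof of Theorem 5 for strict weak orders.* We begin with the membership. By Theorem 4, and since NL is closed under complement, it suffices to detect a delay pattern in NL. We claim that $\prec$ has one if and only if its DPA, with initial state $q_0$, has runs
$$\begin{gathered}
q_0\xrightarrow{(z,z)}q\xrightarrow{(w,w)}q,\\
q\xrightarrow{(w,v)}q_1\xrightarrow{(w,u)}q_2\xrightarrow{(w,u)}q_2,\\
q\xrightarrow{(v,w)}q_3\xrightarrow{(u,v)}q_4\xrightarrow{(u,u)}q_5\xrightarrow{(u,u)}q_5,
\end{gathered}$$
where the words are nonempty, $|w|=|v|=|u|$, and the loops on $q_2$ and $q_5$ each have an even largest priority.

Such runs show that all consecutive pairs in the definition of a delay pattern are accepted. Conversely, a delay pattern gives a nonempty closed set without maximal element. The proof of Theorem 4 then gives a delay pattern that satisfies (A). These three identities provide the loops on $q$, $q_2$, and $q_5$, and acceptance of the pairs gives the condition on priorities.

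The algorithm guesses the states and then $z$, letter by letter. It next guesses $w,v,u$ simultaneously, letter by letter, while simulating the eight remaining runs. It stores a constant number of states and priorities.

For the hardness, take a directed graph with vertices $s$ and $t$. Let $C$ consist of its vertices and two new letters $a,b$. Put $r(x)=n$ if $x[0,n)$ is a path from $s$ to $t$ followed by a word of $a^*$, and the next letter of $x$ is $b$. Put $r(x)=0$ if there is no such $n$. The strict weak order $r(x)<r(y)$ is accepted by a DPA that checks this format on each tape and remembers which tape completed it first. This DPA can be built in logarithmic space.

If $t$ is unreachable from $s$, the order is empty and admits optima. Otherwise, a path $z$ from $s$ to $t$ forms a delay pattern with $w=a$ and $v=u=b$. We conclude since unreachability is NL-complete. ∎

For partial orders, the limit of a chain can be dominated by a second chain, whose limit is dominated by a third, and so on. We use this to simulate a computation.

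*Proof of Theorem 5 for the other cases.* NE existence in a given game is decidable [8]. The negative instances are thus recognized by enumerating all games, and the problem is in $\Pi^0_1$.

For the hardness, let $M$ be a deterministic Turing machine started on the blank tape. A *clocked configuration* of width $n$ is a word made of a fixed initial marker followed by $n$ letters with two tracks. The first track is a configuration of $M$ on $n$ cells. The second is $1^t0^{n-t}$, where $t$ is the clock value. For clocked configurations of the same width, write $\gamma\to\gamma'$ if

- $\gamma'$ results from $\gamma$ by one step of $M$ and an increment of the clock, or
- $\gamma$ is halting, and $\gamma'$ is the initial configuration with clock value $0$.

A synchronous finite automaton for $\to$ can be computed from $M$. A cycle of $\to$ must reset the clock, so it contains a computation from the initial configuration to a halting one. Conversely, a halting computation gives a cycle when the width is large enough. Hence $\to$ has a cycle if and only if $M$ halts.

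With two new letters $a,b$, let $\prec$ consist exactly of the pairs
$$\gamma a^\omega\prec\gamma'a^kb^\omega\quad(\gamma\to\gamma',\ k\ge0),\qquad\qquad \gamma a^jb^\omega\prec\gamma a^kb^\omega\quad(0\le j<k),$$
where $\gamma,\gamma'$ range over clocked configurations. This relation is ω-automatic and irreflexive. If $x\prec x'\prec x''$, then the second pair is of the second kind, and $x\prec x''$ follows. So $\prec$ is a strict partial order.

Suppose that $\to$ has a cycle, with set of vertices $Z$. All words of $Z$ begin with the marker, so $Z\,(a^\omega\cup a^*b^\omega)$ is the set of colorings of the plays of a finite one-player game. This set has no maximal element.

Conversely, suppose that some one-player game has no maximal play, and let $L$ be the closed set of colorings of its plays. Let $Z$ be the set of those $\gamma$ such that $L$ meets $\gamma a^*b^\omega$. It is nonempty, because some word of $L$ lies above another. Let $\gamma\in Z$. As $L$ has no maximal element, it contains $\gamma a^kb^\omega$ for arbitrarily large $k$. Being closed, it contains $\gamma a^\omega$. A word of $L$ above $\gamma a^\omega$ then gives some $\gamma'\in Z$ with $\gamma\to\gamma'$. Thus $\to$ has an infinite path. As it preserves the width, it has a cycle.

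Therefore $\prec$ admits optima if and only if $M$ does not halt. ∎

## 7 Representation by Reward Functions

In this section, we prove Theorem 6 and Corollary 7. A *selector* for a strict weak order is a function $g$ such that $g(x)\sim x$ for all $x$, and $g(x)=g(x')$ whenever $x\sim x'$.

**Proposition 12.** *From an ω-automatic strict weak order, one can compute an ω-automatic selector.*

*Proof.* We first show that any word $y$ lies in the closure of fewer than $K$ classes. Otherwise, pick one word from each of $K$ such classes, and apply Lemma 11 to the resulting chain, $y$, and $H=\mathbb N$. Since $y$ is in the closure of the class of $a_2$, some $y'\sim a_2$ has the prefix $y[0,n)$. By item (2) of the lemma, the pairs $(\langle1,2\rangle,y')$ and $(a_2,y')$ have the same type on $[0,n)$. They coincide afterwards, so they compare in the same way. Thus $\langle1,2\rangle\sim y'\sim a_2=\langle2,2\rangle$, which contradicts item (1).

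Let $\ell(x)$ be the lexicographically least word in the closure of the class of $x$. Let $\nu(x)$ be the number of classes strictly below $x$ on which $\ell$ takes the value $\ell(x)$. We have just shown that $\nu(x)<K$. Since the classes are totally ordered, $x\sim x'$ holds if and only if $\ell(x)=\ell(x')$ and $\nu(x)=\nu(x')$.

A word $y$ is in the closure of the class of $x$ if and only if, for every $n$, some $x'\sim x$ agrees with $y$ on $[0,n)$. By (F1), the function $\ell$ is ω-automatic. So is the relation $R_j=\{(\ell(x),x)\mid\nu(x)=j\}$, for each $j<K$. Let $f_j$ be the function obtained from $R_j$ by (F4). Then $g(x)=f_{\nu(x)}(\ell(x))$ is an ω-automatic selector. ∎

The range of $g$ is an ω-regular set of representatives. An ω-automatic total preorder on an ω-regular domain extends to $C^\omega$ by adding the complement of the domain as a top class. Hence every ω-automatic linear order has an injective presentation.

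*Proof of Theorem 6.* We construct $r_1,r_2,\dots$ by induction. Let $\prec^m$ be the strict weak order that compares $(r_1,\dots,r_m)$ lexicographically, and let $\sim^m$ be its equivalence. In particular, $\sim^0$ has a single class. We maintain that a DPA for $\prec^m$ can be computed, and that $x\prec^m x'$ implies $x\prec x'$. The latter property makes the classes of $\sim^m$ *convex*: if $x\precsim z\precsim x'$ and $x\sim^m x'$, then $z\sim^m x$.

*Construction.* Let $g_m$ be the selector for $\prec^m$ given by Proposition 12. For $p\in C^*$, let $g_m^p(x)$ be the word $g_m(x)$ with its first $|p|$ letters replaced by $p$. As $p$ varies, we obtain exactly the words ultimately equal to $g_m(x)$. Let $\operatorname{cmp}(x,z)$ be $0$, $1$, or $2$ according to whether $x\prec z$, $x\sim z$, or $z\prec x$. We define
$$r_{m+1}(x)=\sum_{p\in C^*}(2|C|)^{-|p|}\,\operatorname{cmp}\bigl(x,g_m^p(x)\bigr).$$
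Each term has ω-regular level sets and the series converges uniformly, so $r_{m+1}$ is Borel.

On a class of $\sim^m$, the words $g_m^p(x)$ do not depend on $x$, and each term is nondecreasing for $\precsim$. The sum thus increases strictly exactly when some term does. It follows that $x\prec^{m+1}x'$ if and only if either $x\prec^m x'$, or
$$x\sim^m x',\quad x\prec x',\quad\text{and}\quad x\precsim z\precsim x'\ \text{ for some $z$ ultimately equal to } g_m(x).\tag{C}$$
By (F1), both invariants are preserved.

*Termination.* Let $K$ be the constant of Section 5 for the original order $\prec$, and let $k=2K-1$. We claim that $\prec^k$ equals $\prec$. Otherwise, there are words $x\prec x'$ with $x\sim^k x'$. Let $J_m$ be their common class for $\sim^m$, so that $J_0\supseteq\dots\supseteq J_k$. For $0\le m<k$, let $t_m=g_m(x)\in J_m$. We have the following property:
$$J_{m+1}\text{ contains no word ultimately equal to }t_m.\tag{D}$$
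Indeed, such a word $z$ would be strictly comparable for $\prec$ with one of $x,x'$. By (C), with $z$ itself as the witness, these two words of $J_{m+1}$ would be strictly comparable for $\prec^{m+1}$, which is impossible.

In particular $t_m\notin J_{m+1}$, so $t_m$ lies below all of $J_{m+1}$ or above all of it. One of these two cases occurs for $K$ values of $m$. Note that $t_{m'}\in J_{m+1}$ for all $m'>m$.

- Suppose that $K$ of the $t_m$ lie below. They form a chain that increases with $m$. Apply Lemma 11, and write $a_1=t_m$. Then $a_2,a_4\in J_{m+1}$ and $a_2\prec\langle3,1\rangle\prec a_4$. By convexity, $\langle3,1\rangle\in J_{m+1}$. This word is ultimately equal to $t_m$, contradicting (D).
- Suppose that $K$ of the $t_m$ lie above. They form a chain that decreases with $m$. Apply Lemma 11, and write $a_4=t_m$. Then $a_1,a_3\in J_{m+1}$ and $a_1\prec\langle2,4\rangle\prec a_3$, which contradicts (D) in the same way.

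Hence $r_1,\dots,r_k$ represent $\prec$.

*The reward problem.* For $0\le m<k$, let
$$G_m=\{g_m(x)\mid x\sim^m x'\text{ and }x\prec x'\text{ for some }x'\}.$$
These sets are effectively ω-regular, and countability of an ω-regular set is decidable [19]. It thus suffices to prove that a single real function represents $\prec$ if and only if every $G_m$ is countable.

Suppose that $r$ represents $\prec$. For each element of $G_m$, choose words $x\prec x'$ in its class for $\sim^m$. The open intervals $(r(x),r(x'))$ are nonempty and pairwise disjoint. Hence $G_m$ is countable.

Conversely, suppose that every $G_m$ is countable. Then the words that are ultimately equal to an element of some $G_m$ form a countable family $(z_j)_j$. Let $x\prec x'$, and let $m<k$ be the largest index with $x\sim^m x'$. By (C), some $z_j$ satisfies $x\precsim z_j\precsim x'$, so $\operatorname{cmp}(x,z_j)<\operatorname{cmp}(x',z_j)$. Therefore $r(x)=\sum_j2^{-j}\operatorname{cmp}(x,z_j)$ represents $\prec$. ∎

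**Infinite Arenas.** For preferences given by reward functions, Borel determinacy can replace (F3) in the argument of Proposition 10. The next statement does not assume ω-automaticity.

**Proposition 13.** *Consider a game on a countable arena, where each player $i$ compares plays lexicographically through a Borel map $r^i$ from the plays to $\mathbb R^k$. If each player has a best response to every strategy of the opposing coalition, then the game has an NE.*

*Proof.* We define $N_i$ as in Section 4 and show that it is Borel. For a history $h$, let $D_h$ be the set of vectors $\xi$ such that the coalition $-i$ can ensure $r^i(\pi)\le_{\rm lex}\xi$ once $h$ has been played. This set is upward closed. Such a subset of $\mathbb R^k$ is empty, or equal to $\mathbb R^k$, or of the form
$$\bigl((a,\infty)\times\mathbb R^{k-1}\bigr)\cup\bigl(\{a\}\times U\bigr)$$
with $U$ upward closed in $\mathbb R^{k-1}$. By induction on $k$, it is Borel.

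A play $\rho$ is in $N_i$ if and only if $r^i(\rho)\in D_h$ for every history $h$ that is a prefix of $\rho$. Indeed, a strategy supporting $\rho$ witnesses all these conditions. Conversely, the coalition supports $\rho$ by following it and, if player $i$ leaves it just after $h$, switching to a strategy that witnesses $r^i(\rho)\in D_h$. As there are countably many histories, $N_i$ is Borel.

By Martin's theorem [23], the zero-sum game in which player $i$ has objective $N_i$ is determined. No strategy $\tau$ of the coalition is winning, since a best response to $\tau$ is consistent with $\tau$ and belongs to $N_i$. So each player $i$ can enforce $N_i$, and the sets $N_i$ intersect. The first part of Lemma 8 uses neither finiteness nor automaticity, and gives an NE. ∎

*Proof of Corollary 7.* The reachable part of the arena is countable. By Theorem 6, the preferences have the form required by Proposition 13, after padding with constant coordinates. Let $\tau$ be a strategy of the coalition $-i$. As the arena is finitely branching, the plays consistent with $\tau$ form a compact set. Its image under $c_i$ is nonempty and closed, so it has a maximal element by Theorem 4. This gives a best response to $\tau$, and Proposition 13 applies. ∎

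## 8 Conclusion

We have shown that ω-automatic preferences guarantee NEs exactly when they admit optima in one-player games. For total preorders, this means the absence of a single pattern, and the preferences themselves are finite lexicographic products of reward functions. For partial orders, the lift still holds, but its condition is undecidable.

The lift does not extend to subgame perfect equilibria. Solan and Vieille [27] give a two-player game without such an equilibrium in which each payoff takes three values, on ω-regular sets of plays. These equilibria are studied for ω-recognizable preferences in [7]. Two quantitative questions also remain open. Our bound on the number of reward functions is a Ramsey number, and we do not know its true order of growth. We also do not know how much memory NEs require for total preorders without delay patterns, in comparison with the known bounds for ω-regular objectives [12].

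## References

1. F. Abu Zaid, E. Grädel, Ł. Kaiser. The field of reals is not ω-automatic. STACS 2012.
2. S. Bansal, S. Chaudhuri, M. Y. Vardi. Comparator automata in quantitative verification. *Log. Methods Comput. Sci.* 18(3), 2022.
3. P. Bergsträßer, M. Ganardi. Revisiting membership problems in subclasses of rational relations. LICS 2023.
4. P. Bouyer, S. Le Roux, Y. Oualhadj, M. Randour, P. Vandenhove. Games where you can play optimally with arena-independent finite memory. *Log. Methods Comput. Sci.* 18(1), 2022.
5. T. Brihaye, J. De Pril, S. Schewe. Multiplayer cost games with simple Nash equilibria. LFCS 2013.
6. V. Bruyère, E. Filiot, C. Grandmont, J.-F. Raskin. An automata-based approach to games with ω-automatic preferences. arXiv:2602.08549, 2026.
7. V. Bruyère, C. Grandmont, N. Meunier, J.-F. Raskin. Subgame perfection in graph games with ω-recognizable preference relations. arXiv:2609.22906, 2026.
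8. V. Bruyère, C. Grandmont, J.-F. Raskin. Games with ω-automatic preference relations. MFCS 2025.
9. J. R. Büchi. On a decision method in restricted second order arithmetic. In *Logic, Methodology and Philosophy of Science*, 1962.
10. J. R. Büchi, L. H. Landweber. Solving sequential conditions by finite-state strategies. *Trans. Amer. Math. Soc.* 138, 1969.
11. A. Carayol, C. Löding. Uniformization in automata theory. In *Proc. 14th Congress of Logic, Methodology and Philosophy of Science*, 2014.
12. S. Dziembowski, M. Jurdziński, I. Walukiewicz. How much memory is needed to win infinite games? LICS 1997.
13. G. Debreu. Representation of a preference ordering by a numerical function. In *Decision Processes*, Wiley, 1954.
14. H. Gimbert, W. Zielonka. Games where you can play optimally without any memory. CONCUR 2005.
15. E. Grädel, W. Thomas, T. Wilke, editors. *Automata, Logics, and Infinite Games*. LNCS 2500, 2002.
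16. E. Grädel, M. Ummels. Solution concepts and algorithms for infinite multiplayer games. In *New Perspectives on Games and Interaction*, 2008.
17. L. Harrington, D. Marker, S. Shelah. Borel orderings. *Trans. Amer. Math. Soc.* 310, 1988.
18. G. Hjorth, B. Khoussainov, A. Montalbán, A. Nies. From automatic structures to Borel structures. LICS 2008.
19. Ł. Kaiser, S. Rubin, V. Bárány. Cardinality and counting quantifiers on omega-automatic structures. STACS 2008.
20. D. Kuske. Is Ramsey's theorem ω-automatic? STACS 2010.
21. S. Le Roux. Infinite sequential Nash equilibrium. *Log. Methods Comput. Sci.* 9(2), 2013.
22. S. Le Roux, A. Pauly. Extending finite-memory determinacy to multi-player games. *Inf. Comput.* 261, 2018.
23. D. A. Martin. Borel determinacy. *Ann. of Math.* 102, 1975.
24. J.-F. Mertens. Repeated games. In *Proc. International Congress of Mathematicians 1986*, 1987.
25. D. E. Muller, P. E. Schupp. Simulating alternating tree automata by nondeterministic automata. *Theor. Comput. Sci.* 141, 1995.
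26. D. Siefkes. The recursive sets in certain monadic second order fragments of arithmetic. *Arch. Math. Logik Grundlag.* 17, 1975.
27. E. Solan, N. Vieille. Deterministic multi-player Dynkin games. *J. Math. Econom.* 39, 2003.
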